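\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Bijective factorisations for lifted Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first minors of the lift of a finite Markov chain to its covering trees factor into minors of the original chain. We realise this factorisation, for every graph and every root, by an explicit bijection computable in polynomial time, which answers questions of Biane and of Biane and Chapuy. We also determine all the lifts whose determinant factors into symmetric minors for matrix valued rates, and give a bijection for each of them.
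\end{abstract}
\maketitle

\section{Introduction}

An irreducible Markov chain on a finite set $X$ lifts to a chain on the set $T$ of rooted covering trees of $X$, see \cite{AT}. By Kirchhoff's theorem, the first minors of the lifted matrix enumerate the covering trees of $T$ itself. Biane \cite{B} showed that, for a chain on a ring, they factor into symmetric minors of the original matrix. Biane and Chapuy \cite{BC} proved such a factorisation for all graphs. It can also be obtained by counting closed walks, as in Athanasiadis \cite{A} and Chewi and Anantharam \cite{CA}. One side of the formula counts covering trees of $T$ and the other counts tuples of forests of $X$, but none of these proofs matches the two sets. A bijection was asked for in \cite{B} for the ring, and in \cite{BC} in general. For the simpler formula of \cite{L} concerning line graphs, one was found by Bidkhori and Kishore \cite{BK}.

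We construct this bijection for every graph and every root (Theorem \ref{main}). The method is not restricted to the lift to trees, and it leads to a characterisation of the lifts whose determinant is a product of symmetric minors for all matrix valued rates. For all of these the factorisation is again bijective (Theorem \ref{tame}). For arbitrary covers no such product exists, although the quotient of the tree polynomials has nonnegative coefficients, by a recent theorem of Ju, Ni, Wang and Xiao \cite{JNWX}.

Section 2 fixes the notation and section 3 states the results. In section 4 we study the elementary step of the bijection, which we call a fold. Theorems \ref{tame} and \ref{main} are proved in sections 5 and 6 respectively.

\section{Finite Markov chains and their lifts}

\subsection{Transition matrix}
Let $G=(X,E)$ be a finite, strongly connected, oriented graph, without loops or multiple edges, and let $E_i$ be the set of edges coming out of $i$. We take indeterminates $q_e$, $e\in E$, as transition rates and $z_i$, $i\in X$, as killing rates. Let $Q$ be the matrix of transition rates, whose rows sum to $0$, and put
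$$L=\mathrm{diag}(z_i)-Q,\qquad d_i=L_{ii}=z_i+\sum_{e\in E_i}q_e .$$
For $W\subset X$, the submatrices with rows and columns in $W$ are $Q_W$ and $L_W$. Their determinants are the {\sl symmetric minors}.

The {\sl support} of a walk is the set of vertices it visits. The empty walk at $i$ counts as a closed walk, with support $\{i\}$. Let $\W$ be the set of supports of closed walks. These are the nonempty subsets of $X$ which induce a strongly connected graph.

\subsection{Lifts}
A {\sl partial lift} is a finite set $Y$ with a map $p:Y\to X$, whose fibres we denote by $Y_i$, and, for each edge $e=(i,j)$, a partially defined map $y\mapsto ye$ from $Y_i$ to $Y_j$. It is a {\sl lift} if these maps are everywhere defined. We regard $Y$ as an oriented graph with edges $y\to ye$. Its matrix $L^Y$ acts on functions by
\begin{equation}\label{LY}
L^Y\varphi(y)=d_{p(y)}\varphi(y)-\sum_{e\in E_{p(y)}}q_e\,\varphi(ye),
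\end{equation}
undefined terms being omitted. A subset of a partial lift becomes a partial lift if the transitions which leave it are declared undefined. In particular each $W\subset X$ is a partial lift, with matrix $L_W$.

Walks act on $Y$ by composition. For a closed walk $\gamma$ at $i$ we put
$$N_Y(\gamma)=\#\{y\in Y_i : y\gamma=y\}.$$

\subsection{Forests and Kirchhoff's theorem}
A {\sl labelling} of $Y$ gives each $y$ a label $\sigma(y)\in E_{p(y)}\cup\{\dagger\}$, with the convention that $y\dagger$ is undefined. The label $e$ has weight $q_e$, the label $\dagger$ has weight $z_{p(y)}$, and the weight of $\sigma$ is the product of the weights of its labels. A labelling is a {\sl forest} if the partial map $y\mapsto y\sigma(y)$ has no cycle. Let $\F(Y)$ be the set of forests, and $\F^0(Y)$ the set of forests which do not use $\dagger$.

If all undefined transitions are sent to one new vertex, forests become covering trees rooted at that vertex. By Kirchhoff's matrix-tree theorem, the generating function of $\F(Y)$ is therefore $\det L^Y$. For $W\subset X$, the set $\F^0(W)$ consists of the covering forests of $G$ rooted at $X\setminus W$, and its generating function is $\det(-Q_W)$.

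When $Y$ is a lift, we write $\T_y(Y)$ for the set of covering trees of $Y$ rooted at $y$. These are the forests in which $y$ alone has label $\dagger$, and we omit the factor $z_{p(y)}$ from their weight. The notation $A\simeq B$ stands for an explicit weight preserving bijection. Weights multiply in cartesian products.

\subsection{The lift to covering trees}\label{trees}
Let $T_i$ be the set of covering trees of $G$ oriented towards $i$, let $T=\bigcup_iT_i$, and let $\pi(t)$ be the weight of $t\in T$. For $t\in T_i$ and $e=(i,j)$, the tree $te\in T_j$ is obtained by adding $e$ to $t$ and deleting the edge of $t$ out of $j$. This makes $T$ a lift.

Let $\gamma$ be a closed walk at $i$ with support $W$. The edges by which $\gamma$ last leaves the vertices of $W\setminus\{i\}$ form a tree on $W$, rooted at $i$. For $t\in T_i$, the tree $t\gamma$ consists of these edges together with the edges of $t$ out of $X\setminus W$. Hence, as observed in \cite{A,CA},
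\begin{equation}\label{NT}
N_T(\gamma)=\nu(W),
\end{equation}
where $\nu(W)$ is the number of covering forests of $G$ rooted at $W$.

\section{The factorisations}

\subsection{The polynomial}
Define integers $m(W)$, $W\in\W$, by downward induction from
$$\sum_{W'\in\W,\ W'\supset W}m(W')=\nu(W).$$
In particular $m(X)=1$. By \cite[\S 3]{CA} these are the multiplicities of Biane and Chapuy, whose theorem says that the generating function of $\T_t(T)$ is $\pi(t)\Psi$, with
$$\Psi=\prod_{W\in\W,\ W\ne X}\det(-Q_W)^{m(W)}.$$
We will not use this identity. Our main result is the following.

\begin{theorem}\label{main}
For every $G$ and every $t\in T$ there is an explicit weight preserving bijection
$$\T_t(T)\simeq\{t\}\times\prod_{W\in\W,\ W\ne X}\F^0(W)^{m(W)}.$$
The bijection and its inverse can be computed in time polynomial in $|T|$.
\end{theorem}

For a ring of size $n\geq3$ one has $\nu(W)=n-|W|+1$. Thus $m(X\setminus\{i\})=1$ for each $i$, and the other proper subsets have multiplicity $0$. The theorem then gives $\T_t(T)\simeq\{t\}\times T_1\times\dots\times T_n$, which is the bijection asked for at the end of \cite{B}.

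\subsection{Tame lifts}
We call a partial lift $Y$ {\sl tame} if $N_Y(\gamma)$ depends only on the support of the closed walk $\gamma$. There are then unique integers $m_Y(W)$, $W\in\W$, such that for all closed walks
\begin{equation}\label{mult}
N_Y(\gamma)=\sum_{W\in\W,\ W\supset\supp\gamma}m_Y(W).
\end{equation}
By (\ref{NT}), $T$ is tame and $m_T=m$. Observe that (\ref{LY}) still makes sense when the $q_e$ and $z_i$ are complex $r\times r$ matrices and $\varphi$ takes values in $\mathbb C^r$.

\begin{theorem}\label{tame}
For a partial lift $Y$ the following are equivalent.
\begin{itemize}
\item[(a)] $Y$ is tame.
\item[(b)] If $\gamma,\delta$ are closed walks at the same vertex, $\supp\delta\subset\supp\gamma$ and $y\gamma=y$, then $y\delta\gamma^n=y$ for all large $n$.
\item[(c)] There are integers $n_W\geq0$ such that
$$\det L^Y=\prod_{W\in\W}(\det L_W)^{n_W}$$
for all $r\geq 1$ and all complex $r\times r$ matrices $q_e,z_i$.
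\end{itemize}
In this case the $m_Y(W)$ are nonnegative, one can take $n_W=m_Y(W)$, and there is an explicit weight preserving bijection
\begin{equation}\label{bij}
\F(Y)\simeq\prod_{W\in\W}\F(W)^{m_Y(W)},
\end{equation}
computable in both directions in time polynomial in $|X|+|Y|$.
\end{theorem}

For $Y=T$, (\ref{bij}) is a bijective form of the formula for Schr\"odinger operators in \cite[Theorem 3.5]{BC}. Condition (b) is modelled on the identity which defines the class $\mathbf{DA}$ of finite monoids. For the relation of this class with triangular representations see \cite{AMSV}, and for the related random walks on left regular bands see \cite{Br}.

\subsection{Some examples}
Here are two other tame lifts. In both, $\gamma$ is a closed walk with support $W$.

Let $Y$ be the set of orderings of $X$, let $p$ give the first element, and let an edge into $j$ move $j$ to the front. This is the move-to-front rule with Markov dependent requests \cite{DF}. The walk $\gamma$ puts $W$ in front, in a prescribed order, and keeps the relative order of the other elements. Hence $N_Y(\gamma)=|X\setminus W|!$.

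Let $Y$ be the set of self-avoiding paths from a fixed origin, let $p$ give the endpoint, and obtain $ye$ by appending $e$ and erasing the loop, if any. The path $y\gamma$ depends only on the part of $y$ up to its first vertex in $W$, and it begins with this part. Hence $N_Y(\gamma)$ is the number of self-avoiding paths from the origin which meet $W$ exactly at their endpoint.

\section{Folds}

\subsection{Definition}
A {\sl fold} of a partial lift $Y$ is a set $C$ of pairwise disjoint ordered pairs $c=(c_1,c_2)$, each made of two distinct points of one fibre, with the following property. For every $c\in C$ and $e\in E_{p(c_1)}$,
\begin{equation}\label{fold}
\text{either}\quad (c_1e,c_2e)\in C\qquad\text{or}\quad c_1e=c_2e,
\end{equation}
where the second case includes the possibility that both sides are undefined.

Identifying the two points of each pair gives a partial lift $Y/C$. The set $C$ is also a partial lift, with $ce=(c_1e,c_2e)$ in the first case of (\ref{fold}), and $ce$ undefined in the second. One has
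\begin{equation}\label{add}
N_Y=N_{Y/C}+N_C,\qquad \det L^Y=\det L^{Y/C}\,\det L^C .
\end{equation}
Indeed, a pair $c$ which is fixed by $\gamma$ in $Y/C$ contains two fixed points of $\gamma$ if $c\gamma=c$ in $C$, and exactly one otherwise. For the second formula, send a function $\varphi$ on $Y$ to the function $c\mapsto\varphi(c_1)-\varphi(c_2)$ on $C$. This map is onto, it intertwines $L^Y$ and $L^C$, and its kernel is the space of functions on $Y/C$. The argument holds for matrix valued rates as well.

\subsection{An example}
Take the complete graph on $\{1,2,3\}$ and write $ij$ for the edge $(i,j)$. The two pairs of trees
$$(\{12,32\},\{13,32\})\qquad\text{and}\qquad(\{12,23\},\{13,23\})$$
form a fold $C$ of $T$. The edges $23$ and $32$ exchange them, and an edge into $1$ makes the two trees of a pair equal. Thus $C$ is a copy of the subset $\{2,3\}$, which accounts for the factor $\det(-Q_{\{2,3\}})$ of $\Psi$.

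\subsection{A preliminary lemma}
A {\sl scheme} on a finite set $C$ consists of disjoint sets $\Lambda_c$, $c\in C$, each containing one or two {\sl arrows}. Every arrow $\lambda$ has a head $h(\lambda)\in C\cup\{\partial\}$ and a map $g_\lambda:\{1,2\}\to\{1,2\}$, which is either the identity or a constant. Two schemes are {\sl similar} if they differ only in the values taken by their constant maps.

A {\sl placement} is a family of surjections $\sigma_c:\{1,2\}\to\Lambda_c$. It defines a partial map on $C\times\{1,2\}$ by
$$(c,k)\mapsto(h(\lambda),g_\lambda(k)),\qquad\lambda=\sigma_c(k),$$
undefined when $h(\lambda)=\partial$. The placement is {\sl acyclic} if this map has no cycle, a fixed point being counted as a cycle.

\begin{lemma}\label{scheme}
There is an explicit bijection between the acyclic placements of two similar schemes, computable in both directions in polynomial time.
\end{lemma}

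The proof removes points of small indegree one at a time, in the spirit of Pr\"ufer's code. Elimination of loops and vertices is also the method of \cite{JNWX}.

\begin{proof}
To {\sl prolong} an arrow $\kappa$ by an arrow $\lambda\in\Lambda_{h(\kappa)}$ means to replace its head by $h(\lambda)$ and its map by $g_\lambda\circ g_\kappa$. Similar schemes remain similar under this operation.

We use induction on $|C|$, the empty case being trivial. If no arrow has head $\partial$, then neither scheme has an acyclic placement. We assume that some arrow does.

Suppose first that $\Lambda_c=\{\lambda\}$ for some $c$. If $h(\lambda)=c$, neither scheme has an acyclic placement, since $g_\lambda$ has a fixed point. Otherwise prolong by $\lambda$ all arrows with head $c$, and delete $c$ together with $\Lambda_c$. Acyclicity is unchanged and the induction hypothesis applies.

Suppose now that every $\Lambda_c$ has two elements, so that a placement puts each arrow at exactly one point. Fewer than $2|C|$ arrows have their head in $C$, hence some $c$ is the head of at most one arrow. There are three cases.

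\smallskip
$i)$ No arrow has head $c$. Then no cycle meets $\{c\}\times\{1,2\}$. We keep $\sigma_c$ as it is, delete $c$, and apply the induction hypothesis.

$ii)$ The only arrow $\kappa$ with head $c$ belongs to $\Lambda_c$. If $\kappa=\sigma_c(k)$, then a cycle meets $\{c\}\times\{1,2\}$ if and only if $g_\kappa(k)=k$. If $g_\kappa$ is the identity, neither scheme has an acyclic placement. If it is constant, each scheme allows exactly one $\sigma_c$. We match these two, delete $c$, and apply the induction hypothesis.

$iii)$ The only arrow $\kappa$ with head $c$ belongs to $\Lambda_b$, with $b\ne c$. If $\kappa=\sigma_b(k)$, let $\lambda=\sigma_c(g_\kappa(k))$ be the arrow which follows it. Given $\sigma_b$, choosing $\sigma_c$ amounts to choosing $\lambda\in\Lambda_c$. The point carrying the other arrow of $\Lambda_c$ has no predecessor, so it lies on no cycle. Acyclic placements therefore correspond to pairs made of $\lambda\in\Lambda_c$ and an acyclic placement of the scheme obtained by prolonging $\kappa$ by $\lambda$ and deleting $c$. We keep $\lambda$ and apply the induction hypothesis.

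\smallskip
At each step we take the first suitable $c$ in a fixed order. This choice, and the case which applies, are the same for the two schemes. The inverse is thus given by the same procedure, which has $|C|$ steps.
\end{proof}

\subsection{The bijection associated with a fold}

\begin{proposition}\label{foldbij}
For every fold $C$ of a partial lift $Y$ one has
$$\F(Y)\simeq\F(Y/C)\times\F(C).$$
This bijection does not change the labels of unpaired points, and it is computable in both directions in polynomial time.
\end{proposition}

\begin{proof}
Let $O$ be the set of unpaired points and $C_k=\{c_k:c\in C\}$. Call a transition $c_k\to c_ke$ {\sl parallel} if $(c_1e,c_2e)\in C$. Define a partial lift $Y^*$ on the set $Y$ by redirecting to $c'_1$ every nonparallel transition which ends at a point $c'_2$, including those which start in $O$.

In $Y^*$ no transition leaves $O\cup C_1$. This subset is a copy of $Y/C$, and the subset $C_2$ is a copy of $C$. Every cycle lies in one of the two, so that $\F(Y^*)=\F(Y/C)\times\F(C)$. It remains to compare $\F(Y)$ with $\F(Y^*)$.

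Fix the labels of the points of $O$, in such a way that they form no cycle inside $O$. This condition is the same in $Y$ and $Y^*$. Fix also, for each $c$, the set $\Lambda_c=\{\sigma(c_1),\sigma(c_2)\}$. All labellings with these data have the same weight. We regard the $\Lambda_c$ as disjoint sets of arrows, and define a scheme as follows. Let $\lambda\in\Lambda_c$.
\begin{itemize}
\item If $(c_1\lambda,c_2\lambda)\in C$, this pair is the head of $\lambda$, and $g_\lambda$ is the identity.
\item Otherwise, start from $c_1\lambda=c_2\lambda$ and follow the fixed labels as long as the current point is in $O$. If one arrives at a point $c'_k$, possibly at once, put $h(\lambda)=c'$ and $g_\lambda\equiv k$. If one meets an undefined transition, put $h(\lambda)=\partial$ and $g_\lambda\equiv1$.
\end{itemize}
The forests of $Y$ with the given data are exactly the acyclic placements of this scheme. For $Y^*$ one obtains the similar scheme whose constants are all equal to $1$. We conclude by Lemma \ref{scheme}.
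\end{proof}

\section{Proof of Theorem \ref{tame}}

\subsection{From (c) to (a)}
We use the trace expansion, as in \cite{A,CA}. Replace $q_e$ by $sq_e$ and choose the $z_i$ so that every $d_i$ is the identity matrix. Taking logarithms in (c) and comparing coefficients of $s^n$ gives, for $n\geq1$,
\begin{equation}\label{trace}
\sum_{\gamma'=e'_1\cdots e'_n}\Bigl(N_Y(\gamma')-\sum_{W\supset\supp\gamma'}n_W\Bigr)\tr(q_{e'_1}\cdots q_{e'_n})=0,
\end{equation}
where $\gamma'$ runs over the closed walks of length $n$. The bracket is invariant under rotation of $\gamma'$.

Given a closed walk $\gamma=e_1\cdots e_n$, take $r=n$. Let $q_e$ have entries $1$ at the positions $(k,k+1)$, modulo $n$, for which $e_k=e$, and $0$ elsewhere. The trace in (\ref{trace}) then counts the rotations of $\gamma$ which are equal to $\gamma'$. It follows that $N_Y(\gamma)=\sum_{W\supset\supp\gamma}n_W$ for all nonempty closed walks. Since $G$ has no loops, an empty walk is the only closed walk with its support. Hence $Y$ is tame.

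\subsection{From (a) to (b)}
Since $N_Y(\gamma^k)=N_Y(\gamma)$ for all $k\geq1$, every periodic point of $\gamma$ is fixed. For $n\geq|Y|$ the image of $\gamma^n$ consists of periodic points, so every fixed point of $\delta\gamma^n$ is a fixed point of $\gamma$. These two walks have the same support, hence the same number of fixed points. They therefore have the same fixed points, which is (b).

\subsection{Existence of folds}
For a partial lift $Y$, let $P$ be the set of ordered pairs of distinct points lying in one fibre. It is a partial lift, in which $(y,y')e=(ye,y'e)$ is defined when both entries are defined and distinct.

\begin{lemma}\label{inherit}
If $Y$ satisfies (b), then so do $P$, the strongly connected components of $Y$, and the partial lifts $C$ and $Y/C$ for every fold $C$.
\end{lemma}

\begin{proof}
The path from $y$ to $y\delta\gamma^n=y$ stays in the component of $y$, which settles the case of components. If $y\neq y'$ are both fixed by $\gamma$, then for large $n$ the walk $\delta\gamma^n$ brings each of them back to itself, so their paths never merge. This settles $P$ and $C$. Finally, if $\gamma$ fixes a point of $Y/C$, it maps the preimage of this point into itself. Some $y$ in the preimage then satisfies $y\gamma^k=y$ with $k\geq1$, and it suffices to apply (b) to $y$, $\gamma^k$ and $\delta$.
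\end{proof}

\begin{lemma}\label{sync}
Let $Y$ be strongly connected and satisfy (b), and let $W=p(Y)$. Then $W\in\W$, and for every $y\in Y_i$:
\begin{enumerate}
\item if $e\in E_i$, then $ye$ is defined if and only if $e$ ends in $W$;
\item some closed walk in $W$ maps the whole of $Y_i$ to $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Project a closed walk of $Y$ which starts at $y$ and visits every point. This gives a closed walk $\gamma$ with support $W$ and $y\gamma=y$. An edge from $i$ into $W$ is the first step of a closed walk $\delta$ in $W$. By (b), $y\delta$ is defined, hence so is $ye$. The converse in (1) is clear. Every point of $Y_i$ has the form $y\delta$ for a closed walk $\delta$ in $W$, so a large power of $\gamma$ satisfies (2).
\end{proof}

\begin{lemma}\label{exist}
Let $Y$ be strongly connected and satisfy (b). Then either $Y$ is a copy of some $W\in\W$, or it has a nonempty fold.
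\end{lemma}

\begin{proof}
If $p$ is injective, then $Y$ is a copy of $p(Y)$ by Lemma \ref{sync}(1). Otherwise $P$ is nonempty. Call a strongly connected component of $P$ {\sl terminal} if no edge of $P$ leaves it. Choose a terminal component $C$ such that $U=p(C)$ has as few elements as possible.

By Lemma \ref{sync}(1) for $Y$, the points $c_1e$ and $c_2e$ are both defined or both undefined. Since $C$ is terminal, it satisfies (\ref{fold}). By Lemma \ref{inherit} we may also apply Lemma \ref{sync} to the components of $P$. Thus the first case of (\ref{fold}) occurs exactly when $e$ ends in $U$, and two pairs of $C$ over the same vertex are sent to the same pair by some walk in $U$. It remains to see that the pairs of $C$ are disjoint.

Suppose that $(x,y)$ and $(y,y')$ belong to $C$. A walk $\gamma$ sending them to the same pair of $C$ would give $x\gamma=y\gamma$, which is impossible.

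Suppose that $(x,y)$ and $(x,y')$ belong to $C$, with $y\ne y'$. At the first step at which a walk leaves $U$, the images of $x,y,y'$ become all equal or all undefined. Every element of $P$ which can be reached from $(y,y')$ therefore lies over $U$. Choose a walk $\delta$ such that $(y,y')\delta$ belongs to a terminal component $C'$. Then $\delta$ stays in $U$ and $p(C')\subset U$, so that $p(C')=U$ by minimality. By Lemma \ref{sync}(1) for $C'$, no walk in $U$ merges $y\delta$ and $y'\delta$. But $(x,y)\delta$ and $(x,y')\delta$ belong to $C$, and some walk in $U$ sends them to the same pair, a contradiction.

The case of two pairs $(y,x)$ and $(y',x)$ is symmetric.
\end{proof}

\subsection{From (b) to (c) and to the bijection}
Let $Y$ satisfy (b). We may assume it is nonempty. Starting from $Y$, repeat the following two operations as long as possible:
\begin{itemize}
\item replace a partial lift which is not strongly connected by its strongly connected components;
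\item replace a strongly connected partial lift $Z$, which is not a copy of an element of $\W$, by $Z/C$ and $C$, where $C$ is given by Lemma \ref{exist}.
\end{itemize}
Condition (b) persists by Lemma \ref{inherit}. Each operation keeps the total number of points and increases the number of nonempty pieces. After fewer than $|Y|$ operations we are left with, say, $n_W$ copies of each $W\in\W$.

Under both operations the function $N$ is additive and the determinant is multiplicative, also for matrix valued rates. For the first this holds because a closed walk stays in one component and the matrix is block triangular. For the second it is (\ref{add}). This proves (c). It also shows that the $n_W$ satisfy (\ref{mult}), so that $n_W=m_Y(W)$.

A labelling is a forest if and only if its restriction to each strongly connected component is a forest. Together with Proposition \ref{foldbij}, this gives (\ref{bij}). The sequence of operations is chosen once for $Y$, independently of the forest. Each fold is found by computing the components of a graph with at most $|Y|^2$ vertices, so the whole construction takes polynomial time. \qed

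\section{Proof of Theorem \ref{main}}

Applied to $T$, the bijection (\ref{bij}) treats together all the covering trees whose root lies in a given fibre, and the tree of $G$ which it produces need not be that root. To deal with a single root, we will first split off a factor $T_u$, for a suitable vertex $u$, and use it to move the root over the whole fibre of $u$.

\subsection{Changing the root}

\begin{lemma}\label{root}
Let $Y$ be a lift and $\phi:T\to Y$ a surjection which commutes with $p$ and with the action of the edges. Then, for all $y,y'\in Y$,
$$\T_y(Y)\times\phi^{-1}(y')\simeq\T_{y'}(Y)\times\phi^{-1}(y).$$
This bijection is computable in both directions in time polynomial in $|T|$.
\end{lemma}

The proof uses the partition of the edges of $T$ into cycles from \cite[\S 2.6]{BC}. It alternates two maps, as in the involution principle \cite{GM}, but here the process is monotone. It was suggested by the geometric approach to root independence for Eulerian graphs in \cite{To}.

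\begin{proof}
We may assume $y\ne y'$. An edge of $T$ is a pair $(t,e)$ with $e\in E_{p(t)}$. Give it the weight $\pi(t)q_e$. The graph $t\cup\{e\}$ has a unique cycle, and the pairs with the same union as $(t,e)$ correspond to the edges of this cycle. These pairs have equal weights and form a cycle of $T$, in which $(t,e)$ is followed by $(te,e')$, where $e'$ is the edge deleted from $t$. The edges of $T$ are partitioned into such cycles.

Consider the forests $\sigma$ of $Y$ in which exactly $y$ and $y'$ have label $\dagger$, and omit the variables $z_i$ from their weights. Let $S_\sigma$ be the set of points which lead to $y'$. Let $\mathcal A$ be the set of triples $(\sigma,t,e)$ such that the edge $(t,e)$ leaves $\phi^{-1}(S_\sigma)$, and $\mathcal B$ the set of triples such that it enters $\phi^{-1}(S_\sigma)$. Along each cycle of the partition, leaving and entering edges alternate. Replacing a leaving edge by the next entering edge thus gives a weight preserving bijection $\alpha:\mathcal A\to\mathcal B$, which does not change $\sigma$.

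Let $\mathcal A_0\subset\mathcal A$ be defined by $\phi(t)=y'$, and $\mathcal B_0\subset\mathcal B$ by $\phi(t)=y$. Giving the label $e$ to $\phi(t)$ identifies $\mathcal A_0$ with $\T_y(Y)\times\phi^{-1}(y')$, and $\mathcal B_0$ with $\T_{y'}(Y)\times\phi^{-1}(y)$.

For any other triple in $\mathcal A\cup\mathcal B$, the point $x=\phi(t)$ is neither $y$ nor $y'$. Exchange $e$ and $\sigma(x)$: that is, form $(\sigma',t,\sigma(x))$, where $\sigma'(x)=e$ and $\sigma'=\sigma$ elsewhere. Since $x$ and $xe$ lie in different trees of $\sigma$, the labelling $\sigma'$ is a forest. It is obtained by moving $x$, and the points which lead to $x$, to the other tree. The point $x\sigma(x)$ is not moved. The exchange is therefore an involution which turns entering edges into leaving edges and conversely. It gives a weight preserving bijection $\beta:\mathcal B\setminus\mathcal B_0\to\mathcal A\setminus\mathcal A_0$, and $\beta$ strictly enlarges $S_\sigma$.

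Starting from $\mathcal A_0$, apply $\alpha,\beta,\alpha,\dots$ until $\mathcal B_0$ is reached. This happens after fewer than $|Y|$ uses of $\beta$. Starting from $\mathcal B_0$, the sequence $\alpha^{-1},\beta^{-1},\alpha^{-1},\dots$ shrinks $S_\sigma$ and reaches $\mathcal A_0$ in the same way. The two procedures are inverse to each other.
\end{proof}

\subsection{Choice of a vertex}
For distinct vertices $u,v$ of $G$, write $u\Rightarrow v$ if there are two walks from $u$ to $v$ which have different first edges and do not return to $u$.

\begin{lemma}\label{vertex}
There is a vertex $u$ such that $v\Rightarrow u$ implies $u\Rightarrow v$.
\end{lemma}

\begin{proof}
Fix $o\in X$. If no $v$ satisfies $v\Rightarrow o$, take $u=o$. Otherwise choose $u$, among the vertices with $u\Rightarrow o$, so that the oriented distance from $o$ to $u$ is maximal. Let $v\Rightarrow u$.

If every walk from $u$ to $o$ visits $v$, then stopping at $v$ the two walks from $u$ to $o$ shows that $u\Rightarrow v$. If some walk from $u$ to $o$ avoids $v$, then $v\Rightarrow o$, so $v$ is not farther from $o$ than $u$ is. A shortest path from $o$ to $v$ then avoids $u$. Appending it to the two walks from $u$ to $o$ gives $u\Rightarrow v$.
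\end{proof}

We fix such a vertex $u$ for the rest of the proof.

\subsection{Forgetting the edge out of $u$}
Given a partition of $E_u$, identify two trees if they have the same root, different from $u$, if their edges out of $u$ are in the same block, and if all their other edges agree. This is compatible with the action of the edges, so the quotient of $T$ is a lift. Its fibre over $u$ is still $T_u$.

Start from the partition into singletons and merge two blocks at a time, until one block remains. Call $T'$ the last quotient. Merging blocks $B_1,B_2$ identifies the pairs of classes which differ only in having their edge out of $u$ in $B_1$ and in $B_2$ respectively. These pairs are disjoint. An edge into $u$ makes the two members of a pair equal, and every other edge sends the pair to another such pair. Thus $T'$ is obtained from $T$ by successive folds $C^1,\dots,C^l$, possibly empty, none of which has a point over $u$.

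By Lemma \ref{inherit} and Theorem \ref{tame}, $T'$ and the $C^k$ are tame. Put $m'=m_{T'}$ and $m''=\sum_km_{C^k}$, so that $m=m'+m''$ by (\ref{add}). Applying (\ref{mult}) to the empty walk at $u$ shows that $m''(W)=0$ whenever $u\in W$. In particular $m'(X)=1$.

Let $W_1,\dots,W_n$ be the strongly connected components of $X\setminus\{u\}$. Then
\begin{equation}\label{Tu}
T_u=\F^0(X\setminus\{u\})=\prod_{j=1}^n\F^0(W_j).
\end{equation}

\begin{lemma}\label{factor}
If $\F^0(W_j)$ has more than one element, then $m''(W_j)\geq1$.
\end{lemma}

\begin{proof}
By (\ref{Tu}), two trees rooted at $u$ have different edges out of some $v\in W_j$. Hence $v\Rightarrow u$, and therefore $u\Rightarrow v$.

Let $Z$ be the set of vertices from which $v$ can be reached without visiting $u$. Choose a covering tree of $Z$ rooted at $v$. Give each vertex outside $Z\cup\{u\}$ the first edge of a shortest path to $u$. There are two edges from $u$ into $Z$, and adding either of them completes a covering tree rooted at $v$. These two trees are identified in $T'$, so some $C^k$ has a point over $v$.

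Let $\gamma$ be a closed walk at $v$ with support $W_j$. As it avoids $u$, it is defined on the whole fibre of $C^k$ over $v$, and one of its positive powers has a fixed point there. By (\ref{mult}), $m_{C^k}(W)\geq1$ for some $W\in\W$ containing $W_j$. This $W$ does not contain $u$, so $W=W_j$.
\end{proof}

\subsection{The bijection}
Put
$$\PP'=\prod_{W\ne X}\F^0(W)^{m'(W)},\qquad\PP''=\prod_{W\ne X}\F^0(W)^{m''(W)},$$
and fix $s\in T_u$. We combine four bijections.

First, $s$ is unpaired in each fold $C^k$, so Proposition \ref{foldbij} leaves its label $\dagger$ in place. Applying (\ref{bij}) to the $C^k$ we get
\begin{equation}\label{s1}
\T_s(T)\simeq\T_s(T')\times\PP''.
\end{equation}

Second, by Lemma \ref{factor}, each factor of (\ref{Tu}) with more than one element occurs in $\PP''$. Take out one copy of each, and let $\mathcal R$ be the product of the factors which remain in $\PP''$. The other factors of (\ref{Tu}) are singletons, with product $\{f\}$, say. Then
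\begin{equation}\label{s2}
\{f\}\times\PP''\simeq T_u\times\mathcal R .
\end{equation}

Third, each point of $T'$ over $u$ has a single preimage in $T$. Lemma \ref{root}, applied to $s$ and to each $s'\in T_u$, gives
\begin{equation}\label{s3}
\T_s(T')\times T_u\simeq\{s\}\times\bigsqcup_{s'\in T_u}\T_{s'}(T').
\end{equation}

Fourth, restrict (\ref{bij}), for $Y=T'$, to the forests which have exactly one label $\dagger$, lying over $u$. The factor $\F(X)$ occurs once, and $\F^0(X)$ is empty, so this label must go to $\F(X)$. Hence
\begin{equation}\label{s4}
\bigsqcup_{s'\in T_u}\T_{s'}(T')\simeq T_u\times\PP'.
\end{equation}

Using (\ref{s1}) and (\ref{s2}), then (\ref{s3}) and (\ref{s4}), then the inverse of (\ref{s2}), we obtain
\begin{align*}
\{f\}\times\T_s(T)&\simeq\T_s(T')\times T_u\times\mathcal R\\
&\simeq\{s\}\times\PP'\times T_u\times\mathcal R\\
&\simeq\{f\}\times\{s\}\times\PP'\times\PP''.
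\end{align*}
A singleton which appears on both sides can be dropped, so the theorem holds for the root $s$. For an arbitrary $t\in T$, Lemma \ref{root} with $Y=T$ gives
$$\{s\}\times\T_t(T)\simeq\{t\}\times\T_s(T)\simeq\{s\}\times\{t\}\times\PP'\times\PP'',$$
and we drop $\{s\}$. Since $|X|\leq|T|$, each step and its inverse take time polynomial in $|T|$. This proves Theorem \ref{main}. \qed

\subsection{Final remark}
Scalar rates would not suffice in condition (c) of Theorem \ref{tame}. Let $G$ be the star with centre $0$ and leaves $a,b,c$, with edges in both directions. Let every fibre of $Y$ be a copy of $\{a,b,c\}^2\times\{\pm1\}$. The edges into $0$ act as the identity, and the edge $(0,w)$ sends $(xy,\varepsilon)$ to $(yw,\varepsilon')$, where
$$\varepsilon'=\begin{cases}-\varepsilon&\text{if }xyw=cba,\\ \varepsilon&\text{if }xyw\in\{cab,abc,bca,bcb,bac,aca,acb\},\\ 1&\text{otherwise.}\end{cases}$$
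The closed walk $0c0a0b0$ has two fixed points and $0c0b0a0$ has none, so $Y$ is not tame.

The functions which do not depend on $\varepsilon$ form an invariant subspace. It comes from a lift with fibres of size $9$ in which every nonempty closed walk has one fixed point, so by Theorem \ref{tame} it contributes $\det L\cdot\prod_id_i^8$ to $\det L^Y$. On the quotient, after dividing the rows by the $d_i$, one finds the identity minus a signed adjacency matrix with exactly three simple cycles. Two of them are disjoint, with opposite weights $\omega$ and $-\omega$, and the third meets both and has weight $-\omega^2$. Since $(1-\omega)(1+\omega)+\omega^2=1$, for scalar rates one has $\det L^Y=\det L\cdot\prod_id_i^{17}$, which is a product of symmetric minors. We do not know a description of all the lifts which factor for scalar rates only.

\end{document}
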